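\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{convention}[equation]{Convention}
\newcommand{\too}{\longrightarrow}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbW}{\mathbb W}
\newcommand{\op}{\mathsf{op}}
\newcommand{\tw}{\mathsf{tw}}
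\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Toe}{\mathsf{Toe}}
\newcommand{\Mloc}{\mathrm{Mot}^{\mathsf{loc}}}
\newcommand{\U}{\mathcal U}

\begin{document}

\title{Finite cell models for non-commutative motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which non-commutative motives come from dg categories of finite type, over any field that is not algebraic over a finite field. They are the motives of the dg categories built in finitely many stages from computable, possibly infinite, families of cells. Indeed, every such dg category embeds in a finite cell dg category by a functor which induces an isomorphism in algebraic $K$-theory, in (topological) Hochschild and cyclic homology, and in every other localizing invariant.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Non-commutative motives}
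A \emph{localizing invariant} of dg categories over a field $k$ is a functor with stable target which inverts derived Morita equivalences, preserves filtered homotopy colimits, and turns exact sequences into distinguished triangles. Tabuada \cite{Duke} constructed the universal one, denoted here by $\U$; see also \cite{BGT}. Its target $\Mloc$ is the category of \emph{non-commutative motives}. The functor $\U$ is symmetric monoidal, and $\U(k)$ corepresents non-connective $K$-theory \cite{CT,CT1}.

In \cite{Susp} the suspension of $\Mloc$ was modelled by an algebra of infinite matrices. Ramzi, Sosnilo and Winges \cite{RSW} later showed that every motive is the motive of a dg category. Both constructions use an Eilenberg swindle and produce very large objects.

The non-commutative counterparts of algebraic varieties are much smaller. They are the dg categories \emph{of finite type} of To\"en and Vaqui\'e \cite{TV}, namely the homotopy retracts of dg categories built from finitely many cells. We ask which motives have a model of this kind.

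\subsection*{Finite models}
Let $\cA$ be a dg category with finitely many objects whose underlying graded category is free on a set $W=W_1\sqcup\dots\sqcup W_d$ of morphisms, called \emph{cells}. Assume that the differential of each cell in $W_i$ involves only cells in $W_1,\dots,W_{i-1}$. We then say that $\cA$ has \emph{finite depth}.

We call $\cA$ a \emph{finite cell} dg category if $W$ is finite. We call it \emph{recursive} if an algorithm lists the cells, with their stages, sources, targets, degrees and differentials, all coefficients lying in one finitely generated subfield of $k$. The degrees need not be bounded.

\begin{theorem}\label{thm:main}
Assume that $k$ is not algebraic over a finite field. For every recursive dg category $\cA$ of finite depth there exist a finite cell dg category $\cT$ and a fully faithful functor from the perfect $\cA$-modules to the perfect $\cT$-modules which induces an isomorphism
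\[\U(\cA)\stackrel{\sim}{\too}\U(\cT)\,.\]
\end{theorem}

The proof has two ingredients. The first is an algebra of finite type with trivial motive (Section~\ref{sec:trivial}), which takes over the role of the flasque algebra of \cite{Susp}. The second is a way of producing a computable family of cells from finitely many cells, without creating unwanted cohomology (Sections~\ref{sec:matrices} and~\ref{sec:band}). They are combined into an exact sequence in Section~\ref{sec:exact}.

\subsection*{Applications}
We keep the hypothesis on $k$. Theorem~\ref{thm:main} answers the question above.

\begin{corollary}\label{cor:char}
For a motive $M$ the following are equivalent\,:
\begin{itemize}
\item[(i)] $M$ is the motive of a finite cell dg category;
\item[(ii)] $M$ is the motive of a dg category of finite type;
\item[(iii)] $M$ is the motive of a recursive dg category of finite depth.
\end{itemize}
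\end{corollary}

For instance, adjoining left and right homotopy inverses to the non-zero elements of $\mathbb Q[x_1,\dots,x_n]$ takes two further stages of cells. Hence the field $\mathbb Q(x_1,\dots,x_n)$ has the same $K$, $HH$, $HC$, $HP$, $THH$ and $TC$ as one finite cell dg category over $\mathbb Q$. By the cobar construction \cite{HT}, the same is true of $k[G]$ whenever $G$ has a computable, finite dimensional, reduced simplicial classifying space.

Efimov \cite{Compact} showed that a dg category of finite type need not be a quotient of a smooth and proper one. The next result shows that this obstruction disappears after a motivically trivial enlargement. It also shows that the finite dimensional dg algebras studied by Orlov \cite{Orlov} realize all the above motives, up to a shift and finitely many copies of the unit.

\begin{corollary}\label{cor:fd}
Let $\cA$ be of finite type, or recursive of finite depth. Then $\cA$ embeds, by a motivic equivalence, in the quotient by one object of a smooth and proper dg category with a full exceptional collection. Moreover, there exist a finite dimensional dg algebra $C$ and a distinguished triangle
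\[\U(C)\too\U(k)^{\oplus n}\too\U(\cA)\too\U(C)[1]\,.\]
In particular $K_i(C)\simeq K_{i+1}(\cA)$ for $i\le -2$.
\end{corollary}

The proof uses a scalar of infinite multiplicative order in an essential way, so the case of finite fields is not settled here.

\subsection*{Related work}
Theorem~\ref{thm:main} is modelled on Higman's embedding theorem \cite{Higman}, on its version for rings due to Belyaev \cite{Belyaev}, and on the work of Baumslag, Dyer and Miller \cite{BDM} on the homology of finitely presented groups. Embeddings into groups with higher finiteness properties were obtained recently in \cite{BM,OAI}. Finite cell dg categories were studied by Efimov \cite{Wall}, to whom Lemma~\ref{lem:cell} is due.

Three further ideas are borrowed. The action of Witt vectors on nil $K$-groups goes back to Stienstra and Weibel \cite{Weibel}. Recursion in a monoidal category is taken from Par\'e and Rom\'an \cite{PR}. Replacing a chain complex by a geometrically local one is familiar from the theory of quantum codes; see \cite{FH}.

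\begin{convention}\label{conv}
Put $q=3$ in characteristic zero, and let $q\in k$ be transcendental otherwise. Thus $q^n\ne1$ and $2q^n\ne1$ for all $n\neq0$. Theorem~\ref{thm:main} is stable under field extensions. We therefore assume in Sections~\ref{sec:back}--\ref{sec:exact} that $k$ is finitely generated, so that its arithmetic is computable. We write $\Fun$ for the derived internal Hom of dg categories.
\end{convention}

\section{Background on dg categories}\label{sec:back}

We refer to \cite{Keller} for dg categories and to \cite{Drinfeld} for their quotients. We write $\tw(\cB)$ for the dg category of finite twisted complexes over $\cB$, and $\boxtimes$ for the external product of objects.

\subsection{Cells}
To \emph{attach a cell} along a closed morphism $f$ is to adjoin freely a morphism $h$ with $dh=f$. Over a field this is a homotopy pushout. A finite cell dg category is \emph{directed} if its objects are totally ordered and every cell goes strictly upwards. We call $\cB$ \emph{cellular} if $\tw(\cB)$ is quasi-equivalent to $\tw(\cT)$ for some finite cell dg category $\cT$.

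\begin{lemma}[\cite{Wall}]\label{lem:cell}
A dg category $\cB$ is cellular if and only if $\tw(\cB)$ is the quotient of $\tw(\Lambda)$ by finitely many objects, for a directed $\Lambda$. Cellular dg categories are stable under tensor products, and their diagonal bimodules are equivalent to finite twisted complexes.
\end{lemma}
\begin{proof}
Attaching a cell between twisted complexes amounts to attaching one cell for each matrix entry. Killing an object amounts to attaching a cell along its identity. Hence such quotients are cellular.

Conversely, suppose that $\tw(\cB)$ is a quotient of $\tw(\Lambda)$, and attach a cell along $f$. Up to equivalence, $f$ is the image of a morphism $\tilde f:X\to Y$ of $\tw(\Lambda)$. Add to $\Lambda$ a first object $a$, a last object $b$, free closed morphisms $\alpha:a\to X$ and $\beta:Y\to b$, and a cell along $\beta\tilde f\alpha$. The result is directed. Killing the cones of $\alpha$ and $\beta$, together with the old objects to be killed, gives the required dg category.

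A dg category which is triangular with diagonal $k$ and has finite dimensional morphism complexes admits a directed cell resolution, and its normalized bar resolution is finite. Applying this to $\Lambda\otimes\Lambda'$ and to $\Lambda$, and passing to quotients, gives the last two claims.
\end{proof}

We will use one source of examples. Suppose an algebra has finitely many generators and finitely many relations, whose leading words have no overlaps or inclusions. Then attaching one cell for each relation resolves it \cite{Anick}, so it is cellular. Its Ore localizations at finitely many elements are cellular too.

This applies to quantum tori and to the \emph{Toeplitz algebra} $\Toe=k\langle s,s^*\rangle/(s^*s-1)$. The latter acts on $k[\bbN]=\Toe/\Toe\,s^*$ by $sv_n=v_{n+1}$, $s^*v_{n+1}=v_n$ and $s^*v_0=0$.

\subsection{Computable complexes}
Let $\cV$ be the following pretriangulated dg category. An object is a complex with a homogeneous basis indexed by a decidable subset of $\bbN$, such that degrees and differential are computable. A morphism is a linear map that is computable on basis vectors.

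Every acyclic object of $\cV$ is contractible. Indeed, select the basis vectors whose differentials are independent of the differentials of the earlier ones. They span a computable complement of the cycles, and a contraction is then computed by search. Hence quasi-isomorphisms are equivalences in $\cV$.

A dg category is \emph{effective} if it has finitely many objects, its morphism complexes lie in $\cV$, and its composition is computable. Effectiveness is preserved by tensor products and by attaching computable families of cells. A dg functor from a finite cell dg category to an effective one is determined by finitely many values, so it is automatically computable.

\section{An algebra with trivial motive}\label{sec:trivial}

Let $L$ be the Leavitt algebra, generated by $x_1,x_2,x_1^*,x_2^*$ with $x_i^*x_j=\delta_{ij}$ and $x_1x_1^*+x_2x_2^*=1$. Let $\theta$ be its automorphism $x_i\mapsto qx_i$. Put
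\[\Phi_0:=L\rtimes_\theta\bbZ\,,\qquad\Phi:=\Phi_0\otimes\Toe\,,\]
and write $z\in\Phi_0$ for the generator of $\bbZ$.

For every dg category $\cC$, the groups $NK_*(\cC)=\ker(K_*(\cC[t])\to K_*(\cC))$ are modules over the ring of big Witt vectors of $k$. The Teichm\"uller element $[\lambda]$ acts by rescaling $t$ by $\lambda$; see \cite{Weibel} for rings and \cite{duVal} for dg categories. A Witt vector over a field is invertible when all its ghost components are non-zero. By Convention~\ref{conv},
\begin{equation}\label{eq:witt}
1-[q^{\pm1}]\quad\text{and}\quad 1-2[q^{\pm1}]\quad\text{act invertibly on } NK_*(\cC)\,.
\end{equation}

\begin{lemma}\label{lem:graded}
Let $G=\bigoplus_{n\ge0}G_n$ be a dg algebra with an additional grading. Suppose that the automorphism acting by $q^n$ on $G_n$ is inner. Then $K(G_0\otimes\cC)\simeq K(G\otimes\cC)$ for every $\cC$.
\end{lemma}
\begin{proof}
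Let $\xi$ lie in the kernel of the retraction $K_*(G\otimes\cC)\to K_*(G_0\otimes\cC)$. The homomorphism $G\to G[t]$ sending $g\in G_n$ to $gt^n$ takes $\xi$ to a class $\xi'\in NK_*(G\otimes\cC)$. Inner automorphisms act trivially on $K$-theory, so $[q]\xi'=\xi'$. By \eqref{eq:witt} we have $\xi'=0$, and evaluation at $t=1$ gives $\xi=0$.
\end{proof}

\begin{proposition}\label{prop:phi}
The algebra $\Phi$ is effective and cellular, and $\U(\Phi)=0$. There are objects $X_\Phi,Y_\Phi\in\tw(\Phi)$ with $\Hom(Y_\Phi,X_\Phi)\simeq k$.
\end{proposition}
\begin{proof}
Effectiveness follows from the usual normal forms. The algebra $L$ is the universal localization of the hereditary algebra $F=k\langle x_1,x_2\rangle$ at the row $(x_1,x_2)$. It is therefore the dg quotient of $F$ by the trivial module $k$ \cite{NR}, whose derived endomorphism algebra is the square-zero extension $E=k\oplus k^2[-1]$. All of this respects the grading by word length. Taking crossed products gives an exact sequence
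\[E\rtimes\bbZ\too F\rtimes\bbZ\too\Phi_0\,.\]
The relations $zx_i=qx_iz$ have no overlaps. Hence $F\rtimes\bbZ$, $\Phi_0$ and $\Phi$ are cellular.

Fix $\cC$. By Lemma~\ref{lem:graded}, the first two terms have $K$-theory $K(\cC[z^{\pm1}])$ after tensoring with $\cC$. The resolution $F^2\to F$ of $k$ shows that the map between them is $1-2\vartheta$, where $\vartheta$ rescales $z$ by $q$ or $q^{-1}$.

Now $K(\cC[z^{\pm1}])$ is the pushout of $K(\cC[z])$ and $K(\cC[z^{-1}])$ along $K(\cC\otimes\mathbb P^1)=K(\cC)^{\oplus2}$. The automorphism $\vartheta$ acts trivially on the latter. By \eqref{eq:witt}, $1-2\vartheta$ is invertible on all three spectra. Hence $K(\Phi_0\otimes\cC)=0$ for every $\cC$.

Efimov proved that $\Mloc$ is rigid \cite{Rigid}. So $M\mapsto\Hom(\U(k),M\otimes-)$ is an equivalence from $\Mloc$ to its dual. Thus $\U(\Phi_0)=0$, and so $\U(\Phi)=0$.

Finally, consider the left module $H=\Phi_0/\Phi_0(x_1-1)$, with generator $v$. It has a two-term free resolution. A basis is given by the elements $z^nwv$, where $w$ is a word in $x_1,x_2$ not ending in $x_1$. The operator $x_1^*$ acts on $z^nv$ by $q^{\pm n}$, and it is locally nilpotent modulo these vectors. So $y=x_1^*-1$ kills $v$ and is bijective on $H/kv$.

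Since $s^*$ is locally nilpotent, $y\otimes1+1\otimes s^*$ is bijective on $(H/kv)\otimes k[\bbN]$. On $kv\otimes k[\bbN]$ it is surjective with kernel $k$. Let $X_\Phi$ be the fibre of this element of $\Phi$, and let $Y_\Phi$ corepresent $H\otimes k[\bbN]$.
\end{proof}

\section{Infinite matrices}\label{sec:matrices}

In this section we realize certain infinite matrices, together with the identities between them, inside cellular dg categories. The identities are the difficulty\,: imposing one by attaching a cell creates new cohomology.

\begin{definition}
A \emph{machine} is an effective cellular dg category $\cB$ with an object $o$ such that $\cB(o,o)\simeq k$. Put $\omega:=\Hom(o,-):\tw(\cB)\to\cV$.

An \emph{extension} of machines is a functor $\tw(\cB)\to\tw(\cB')$ which preserves $o$ and induces quasi-isomorphisms on the complexes $\Hom(o,-)$.

A dg functor $X:\cS\to\cV$ is \emph{liftable} if it is equivalent in $\Fun(\cS,\cV)$ to $\omega\circ\widetilde X$, for some machine $\cB$ and some $\widetilde X\in\Fun(\cS,\tw(\cB))$.
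\end{definition}

An extension is computable on a finite cell model of its source, so it is compatible with the $\cV$-valued functors $\omega$. We use two kinds of extensions. The first is $-\boxtimes o':\cB\to\cB\otimes\cB'$, for another machine $\cB'$. The second is the quotient by an object on which $\omega$ is acyclic. Consequently, \emph{a morphism inverted by $\omega$ becomes invertible in an extension}. Liftability is preserved by precomposition and by external tensor products.

\begin{example}\label{ex:lift}
Let $B$ be an effective cellular algebra. Let $V$ be a left module with computable action and a finite free resolution, corepresented by $Y\in\tw(B)$. Adjoining an object $o$ and a free closed morphism $o\to Y$ shows that $V$ is liftable.

This gives a lift $\widetilde N$ of the $\Toe$-module $k[\bbN]$. Next let $\bbT$ be the tensor product of the quantum tori $k\langle t_i^{\pm1},z_i^{\pm1}\rangle/(z_it_i-qt_iz_i)$, for $1\le i\le r$. It acts on $k[\bbZ^r]$ by $t^\gamma v_n=v_{n+\gamma}$ and $z_iv_n=q^{n_i}v_n$. For $r=1$ this module is $\bbT/\bbT(z-1)$, so it has a lift $\widetilde V_1$. In general we use $\widetilde V:=\widetilde V_1^{\boxtimes r}$.
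\end{example}

\begin{lemma}\label{lem:kernel}
Let $X:\cS\otimes k[y]\to\cV$ be liftable, with zero differentials and with $y$ diagonal in the given bases. Then $\ker(y):\cS\to\cV$ is liftable.
\end{lemma}
\begin{proof}
Take the fibre of $y\boxtimes1+1\boxtimes s^*$ on $\widetilde X\boxtimes\widetilde N$. On $k[\bbN]$, the operator $\lambda+s^*$ is bijective for $\lambda\neq0$, and surjective with kernel $kv_0$ for $\lambda=0$. So the inclusion of $\ker(y)\otimes v_0$ is a natural quasi-isomorphism.
\end{proof}

\begin{lemma}\label{lem:functional}
Let $\varphi:\bbZ^r\to\{0,1\}$ be computable. In some extension, the linear form $\varphi$ on $k[\bbZ^r]$ is the image under $\omega$ of a morphism $\widetilde V\to o$. The same holds for $\widetilde N$ and the form $\delta_0$ given by the coefficient of $v_0$.
\end{lemma}
\begin{proof}
Let $h$ be an endomorphism of an object $X$ over a machine. The vector $v_0$ gives a morphism from $X$ to the cone of $h\boxtimes1-1\boxtimes s$ on $X\boxtimes\widetilde N$, which $\omega$ inverts. In an extension we thus obtain a morphism
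\begin{equation}\label{eq:iterate}
X\boxtimes\widetilde N\too X\qquad\text{lifting}\qquad x\otimes v_n\mapsto h^nx\,.
\end{equation}
The same works for an action of a polynomial ring, using a Koszul complex. If $h$ is invertible, it also works with $(\widetilde V_1,t)$ in place of $(\widetilde N,s)$.

Call a \emph{copy} of $k[\bbN^a]$ any image of $\widetilde N^{\boxtimes a}$ under an extension. By \eqref{eq:iterate}, a copy placed in a new tensor factor maps to any given copy by a lift of the identity. Hence any two copies become equivalent in a common extension.

Say that a linear map $k[\bbN^a]\to k[\bbN^b]$ is \emph{realized} if it lifts to a morphism between copies. Realized maps are closed under sums, composition, tensor products, inverses and the iteration \eqref{eq:iterate}. They include $v_0$, $s$ and the permutations of factors.

They also include $\delta_0$ and the sum of coefficients. Indeed, $v_0$ maps $o$ to the cones of $s$ and of $1-s$ by morphisms that $\omega$ inverts. Iterating $s\otimes s$ gives the diagonal. It follows that every primitive recursive function is realized.

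Now fix an algorithm for a function $\varphi:\bbN^r\to\{0,1\}$. If it has halted on $n$ within $m$ steps, put $\tau(v_{n,m})=0$ and $\psi(v_{n,m})=\varphi(n)$. Otherwise put $\tau(v_{n,m})=v_{n,m+1}$ and $\psi(v_{n,m})=0$. Both maps are realized, using $\delta_0$ to produce the zeros. The map $\tau$ is locally nilpotent, and $\varphi(n)=\psi(1-\tau)^{-1}v_{n,0}$. So $\varphi$ is realized.

Finally, a primitive recursive bijection $\bbZ\simeq\bbN$ turns translation into a realized permutation $h$. By \eqref{eq:iterate}, this bijection lifts to a morphism $\widetilde V_1\to\widetilde N$. This reduces the case of $\bbZ^r$ to that of $\bbN^r$.
\end{proof}

Let $\chi:\bbZ^r\to A$ be a computable colouring by a finite set. Put $Z=k[z_1^{\pm1},\dots,z_r^{\pm1}]$ and
\[\bbW:=\bbT*_Z(Z\otimes k^A)\,.\]
Thus $\bbW$ is generated by $\bbT$ and by a partition of unity $(e_a)_{a\in A}$ which commutes with the $z_i$. It acts on $k[\bbZ^r]$, with $e_a$ the projection onto the points of colour $a$.

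\begin{lemma}\label{lem:colour}
The $\bbW$-module $k[\bbZ^r]$ is liftable.
\end{lemma}
\begin{proof}
Apply the construction of Lemma~\ref{lem:kernel} to the operators $z_i\boxtimes1-1\boxtimes z_i$ on $\widetilde V\boxtimes\widetilde V$. We get an object $G$ with an action of $Z$ through the first factor, and a $Z$-linear morphism $G\to\widetilde V\boxtimes\widetilde V\boxtimes\widetilde N^{\boxtimes r}$. Since $q$ has infinite order, $v_n\mapsto v_n\otimes v_n\otimes v_0$ identifies $k[\bbZ^r]$ with $\omega(G)$.

Compose with lifts of $\varphi$ on the second factor and of $\delta_0$ on the remaining ones. This gives a $Z$-linear morphism $g_\varphi:G\to\widetilde V$, whose image in $\Fun(Z,\cV)$ is the diagonal matrix $\varphi$. We may assume that $g_1$ is invertible. Put $u_a=g_{\varphi_a}g_1^{-1}$, where $\varphi_a$ is the indicator function of $\chi\ne a$.

Let $E_a$ be the fibre of $u_a\boxtimes1+1\boxtimes s^*$ on $\widetilde V\boxtimes\widetilde N$. Using $\delta_0$, we obtain a $Z$-linear morphism $E_a\to\widetilde V$ which lifts the inclusion of $k[\chi^{-1}(a)]$. In an extension, $\bigoplus_aE_a\to\widetilde V$ is a $Z$-linear equivalence lifting the decomposition by colours.

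This equivalence glues the actions of $Z\otimes k^A$ and $\bbT$ to an action of their homotopy pushout. Each of the two algebras is the direct sum of $Z$ and a $Z$-bimodule that is flat on either side. The filtration by alternating words therefore identifies the homotopy pushout with $\bbW$.
\end{proof}

Let $V$ be $k[\bbZ^r]$, graded by $\deg v_n=2n_r$. A \emph{band matrix} is an operator
\[v_n\mapsto\sum_\gamma f_\gamma(n)v_{n+\gamma}\,,\]
where the sum is finite and each $f_\gamma:\bbZ^r\to k$ is computable with finite image.

\begin{proposition}\label{prop:band}
Let $p_1,\dots,p_m$ be diagonal idempotent band matrices. Let $\cS$ be a graded category with objects $1,\dots,m$, with $\cS(i,i)=k$ and with $\cS(i,j)=0$ for $i>j$. Suppose that for $i<j$ the space $\cS(i,j)$ is a finite dimensional space of band matrices $p_iV\to p_jV$, composed as operators. Then $i\mapsto p_iV$ is liftable.
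\end{proposition}
\begin{proof}
Choose a computable colouring $\chi$ through which all the coefficient functions factor, including the $p_i$. We write $f_\gamma(a)$ for their values on the colour $a$. Choose $\ell$ such that $f_\gamma=0$ for $|\gamma|>\ell$ and all $f$ in $\cS$, where $|\cdot|$ is the sup norm.

In $\bbW$, translates of the idempotents $e_a$ do not commute. We get around this by reading neighbouring points in different tensor factors.

Put $h=(m+1)\ell$ and $Q=(\bbZ/(2h+1))^r$. For $\sigma\in Q$, let $\bar\sigma\in[-h,h]^r$ be its representative, and let $\epsilon_\sigma$ be the projection of $V$ onto the class $\sigma$. The operators $t_i^{\pm1}$, $z_i^{\pm1}$ and $\epsilon_\sigma$ generate a graded matrix algebra $\bbT'$ over a product of quantum tori with parameter $q^{2h+1}$. As in Example~\ref{ex:lift}, $V$ is liftable over $\bbT'$. By Lemma~\ref{lem:colour}, the module $V\otimes\bigotimes_{\rho\in Q}k[\bbZ^r]$ is liftable over $\bbT'\otimes\bbW^{\otimes Q}$.

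In this algebra, with superscripts $(\rho)$ indicating tensor factors, define
\begin{align*}
\tau^\gamma&=\sum_\sigma t^\gamma\epsilon_\sigma\prod_\rho
 \bigl(t^{\gamma+\overline{\rho-\sigma-\gamma}-\overline{\rho-\sigma}}\bigr)^{(\rho)}&&(\gamma\in\bbZ^r)\,,\\
e_a^\delta&=\sum_\sigma\epsilon_\sigma\,e_a^{(\sigma+\delta)}&&(|\delta|\le h)\,,\\
y_{\rho,i}&=-1+\sum_\sigma q^{-(\overline{\rho-\sigma})_i}\epsilon_\sigma\,z_i^{-1}z_i^{(\rho)}\,.
\end{align*}
These elements have the following properties\,:
\begin{itemize}
\item[(a)] $\tau^\gamma\tau^{\gamma'}=\tau^{\gamma+\gamma'}$, and the partitions of unity $(e_a^\delta)_a$ commute with each other;
\item[(b)] $e_a^\delta\tau^\gamma=\tau^\gamma e_a^{\delta+\gamma}$ if $|\delta|,|\delta+\gamma|\le h$, because $\tau^\gamma$ then acts trivially on the factor being read;
\item[(c)] the $y_{\rho,i}$ commute with each other and with all the $\tau^\gamma$ and $e_a^\delta$.
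\end{itemize}
The joint kernel of the $y_{\rho,i}$ has basis $v_n\otimes\bigotimes_\rho v_{n+\overline{\rho-n}}$. It is a copy of $V$, on which $\tau^\gamma$ is translation by $\gamma$ and $e_a^\delta$ tests whether $\chi(n+\delta)=a$.

By (a), each pattern $\pi:[-h,h]^r\to A$ defines an idempotent $e_\pi=\prod_\delta e^\delta_{\pi(\delta)}$. Call $\pi$ \emph{$i$-good} if, for every $|\delta|\le(m-i)\ell$, its restriction to the ball of radius $\ell$ about $\delta$ occurs somewhere in $\chi$. Put
\[g_i=\sum_{\pi\ i\text{-good}}p_i(\pi(0))\,e_\pi\,,\qquad
f^\natural=\sum_{\gamma,a}f_\gamma(a)\,\tau^\gamma e_a^0\,.\]
For $f\in\cS(i,j)$ and $f'\in\cS(j,l)$ with $i<j<l$, we claim that
\[g_jf^\natural g_i=f^\natural g_i\,,\qquad f'^\natural f^\natural g_i=(f'f)^\natural g_i\,.\]
To see this, move all the $\tau^\gamma$ to the left using (b). An $i$-good pattern remains $j$-good when its centre is moved by at most $\ell$. What is left are the identities $p_jf=f$ and $f'\circ f=f'f$, evaluated on a pattern of radius $\ell$. They hold because that pattern occurs in $\chi$.

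Hence $f\mapsto f^\natural g_i$ defines a functor from $\cS$ to $\bbT'\otimes\bbW^{\otimes Q}$. It has commuting natural endomorphisms $y_{\rho,i}$ and $(1-g_i)_i$, which act diagonally on the module. Their joint kernel is $i\mapsto p_iV$, since every pattern of $\chi$ is good. We conclude by Lemma~\ref{lem:kernel}.
\end{proof}

\section{Band models}\label{sec:band}

Let $\Lambda$ be directed, with objects $1,\dots,w$. Let $(X_n)_{n\in\bbN}$ be a computable sequence of dg functors from $\Lambda$ to finite dimensional complexes, with $X_n(w)=k$. Define $X:\Lambda\to\cV$ by
\[X(j)=\bigoplus_nX_n(j)\quad(j<w)\,,\qquad X(w)=k\,,\]
where the maps to $X(w)$ are added up.

\begin{proposition}\label{prop:lift}
The functor $X$ is liftable.
\end{proposition}

We will replace $X$ by an equivalent functor given by band matrices. First we may assume that the $X_n(j)$ have zero differential, since $\Lambda$ is cofibrant and a suitable equivalence can be found by search.

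Choose a finitely generated ring $R=\bbZ[c_1,\dots,c_b]\subset k$, with fraction field $k$, over which $\Lambda$ is defined. Rescale the bases of $X_n(w-1),\dots,X_n(1)$ in turn, so that $X_n$ is defined over $R$. We work over $R$ until the last step, and write $x_0,x_1,\dots$ for the basis of $X_n(j)$.

For $\lambda\in R$, let $P^\lambda$ be the complex with basis $v_a$ in degree $0$ and $v_a'$ in degree $-1$, for $a\ge0$, and with
\[dv_a'=v_{a+1}-\lambda v_a\,.\]
The augmentation $v_a\mapsto\lambda^a$ is a computable homotopy equivalence onto $R$. Let $C$ be the dual of the part of $P^1$ lying over a large interval $[0,a_{\max}]$. The inclusion $R\to C$ of the constant cochains is a quasi-isomorphism. The chain map
\[P^\lambda\too P^\lambda\otimes P^1\,,\qquad v_a\mapsto v_a\otimes v_a\,,\qquad v_a'\mapsto v_a'\otimes v_a+v_{a+1}\otimes v_a'\]
assigns to each chain $\xi$ over that interval an operator $\kappa(\xi):C\to P^\lambda$, with $\kappa(\xi)(1)=\xi$.

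Arrange finitely many slots in a row, with marked slots $\sigma_1<\dots<\sigma_w$. Give the marked slots the multiplier $\lambda_\sigma=1$. Between two consecutive marked slots, put $b+1$ slots with multipliers $2,c_1,\dots,c_b$. For $j<j'$ set
\begin{align*}
\widehat X_n(j)&=\bigotimes_{\sigma<\sigma_j}P^{\lambda_\sigma}\otimes X_n(j)\otimes\bigotimes_{\sigma>\sigma_j}C\,,\\
\cL_n(j,j')&=X_n(j)^*\otimes\bigotimes_{\sigma_j<\sigma<\sigma_{j'}}P^{\lambda_\sigma}\otimes X_n(j')\,.
\end{align*}
For $a_{\max}$ large, an element $x_i^*\otimes\bigotimes\xi_\sigma\otimes x_{i'}$ maps $\widehat X_n(j)$ to $\widehat X_n(j')$. It acts slot by slot, with Koszul signs\,:
\begin{itemize}
\item in slot $\sigma_j$ by $x\mapsto x_i^*(x)v_i$;
\item in the intermediate slots by $\kappa(\xi_\sigma)$;
\item in slot $\sigma_{j'}$ by $\phi\mapsto\phi(v_{i'})x_{i'}$.
\end{itemize}
These operators are closed under composition, which replaces $x_l\otimes x_i^*$ by $\pm\delta_{il}v_i$. We obtain a dg category $\cL_n$, independent of $a_{\max}$.

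Restrict to constant cochains in the later slots, and augment the earlier slots. This gives a zigzag of quasi-isomorphisms between $\widehat X_n(j)$ and $X_n(j)$. It is natural with respect to the dg functor
\[\varepsilon:\cL_n(j,j')\too\Hom(X_n(j),X_n(j'))\]
given by the augmentations.

Let $\cM(j,j')$ consist, in each degree, of the computable sequences of maps $X_n(j)\to X_n(j')$. Let $\cL(j,j')$ consist of the computable sequences in $\prod_n\cL_n(j,j')$ whose coefficients lie in a finite subset of $R$ independent of $n$. With endomorphism rings $R$, these form dg categories.

\begin{lemma}\label{lem:digits}
The map $\varepsilon:\cL(j,j')\to\cM(j,j')$ is a surjective quasi-isomorphism.
\end{lemma}
\begin{proof}
Write $\cL_n(j,j')=K\otimes K'_n$, where $K=P^2\otimes P^{c_1}\otimes\dots\otimes P^{c_b}$. This is the Koszul complex of $t_0-2,t_1-c_1,\dots,t_b-c_b$ over $R[t_0,\dots,t_b]$.

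Let $\cL'$ consist of all computable sequences in $\prod_nK'_n$, with no condition on the coefficients. The contractions of the $P^\lambda$ show that $\cL'\to\cM(j,j')$ is a surjective homotopy equivalence. It remains to treat the map $\cL(j,j')\to\cL'$ which augments $K$.

Filter both sides by the degree of the factors $P^\lambda$ in $K'_n$. This filtration is finite, so we may replace each $K'_n$ by a free module on a set $S_n$, with zero differential. The source then becomes the Koszul complex on $D\otimes_\bbZ R$. Here $D$ is the group of computable sequences in $\prod_n\bbZ[t_0,\dots,t_b]^{(S_n)}$ with uniformly bounded coefficients.

Put $S=\bbZ[t_1,\dots,t_b]$. For a finitely generated $S$-module $M$, let $\Pi(M)$ denote the computable sequences in $\prod_nM^{(S_n)}$. The sequence
\[0\too D\xrightarrow{\ t_0-2\ }D\too\Pi(S)\too0\]
is exact. Surjectivity is binary expansion. For exactness in the middle, let $\sum f_it_0^i$ vanish at $2$, with $|f_i|\le B$. Its quotient by $t_0-2$ has coefficients $-\sum_{i\le a}2^{i-a-1}f_i$, which are again bounded by $B$.

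As $\Pi(S)$ is torsion-free, the sequence stays exact after tensoring with $R$. The remaining Koszul complex, on $\Pi(S)\otimes_\bbZ R$, computes $\Pi(S)\otimes^{\mathbb L}_SR$. The functor $\Pi$ is exact, since preimages can be found by search. Applying it to a resolution of $R$ by finitely generated free $S$-modules gives $\Pi(S)\otimes_S^{\mathbb L}R\simeq\Pi(R)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
The $X_n$ define a dg functor $\Lambda\to\cM$. By Lemma~\ref{lem:digits} it lifts to $\cL$, one cell at a time. For each $n$, compute a value of $a_{\max}$ beyond the supports of the finitely many lifted cells.

For $j<w$ put $\widehat X(j)=\bigoplus_n\widehat X_n(j)$. The complex $\widehat X_n(w)$ does not depend on $n$. Put $\widehat X(w)=P^1\otimes\widehat X_n(w)$, and map the $n$-th summand into it using $v_n\in P^1$. After tensoring with $k$, the zigzags above give $\widehat X\simeq X$ in $\Fun(\Lambda,\cV)$.

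Give each basis vector of $\widehat X(j)$ a position in $\bbZ^r$. It consists of $n$, the indices in all the slots, and $\lfloor\deg/2\rfloor$. Give it also a type, which records $j$, the parity of the degree, and the degree in each factor $P^\lambda$ or $C$. There are finitely many types, and a vector is determined by its type and position. So each $\widehat X(j)$ is a finite sum of shifts of spaces $pV$.

The differentials and the cells of $\Lambda$ change each index by at most one, and the degree by a bounded amount. Their coefficients are computable and take finitely many values. Hence their components are band matrices.

Order the types first by $j$, then by total degree in the factors $P^\lambda$ and $C$, and break ties arbitrarily. All components then go strictly upwards, so they generate a category $\cS$ as in Proposition~\ref{prop:band}. The functor $\widehat X$ factors through $\tw(\cS)$, and is therefore liftable.
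\end{proof}

\section{An exact sequence}\label{sec:exact}

Let $f:N\to\cT$ be a morphism of $\cT$-bimodules. We write $\cT\langle N\rangle$ for the tensor category of $N[1]$ over $\cT$, with its differential twisted by $f$. When $N$ is free, this attaches one cell for each generator.

\begin{proposition}\label{prop:exact}
Let $\cT$ be effective and cellular. Let $\cT^+$ be obtained by attaching cells along a computable sequence of closed morphisms of $\cT$. Then there is an exact sequence
\[\cT^+\too\cT'\too\cT\otimes\cB\otimes\Phi\,,\]
in which $\cT'$ is effective and cellular, $\cB$ is a machine, and the first arrow is a computable dg functor which is injective on objects.
\end{proposition}
\begin{proof}
We have $\cT^+=\cT\langle N\rangle$, where $N=\bigoplus_nN_n$ and each $N_n$ is zero or free on one generator.

\emph{Step 1\,: lifting the attaching map.} By Lemma~\ref{lem:cell}, the finite twisted complexes of $\cT$-bimodules form a quotient of some $\tw(\Lambda_0)$, with $\Lambda_0$ directed. The diagonal is the image of an object $Y$. By the calculus of fractions, each $N_n\to\cT$ is equivalent over $\cT$ to the image of a morphism $X_n\to Y$. These morphisms and equivalences are finite data, so we can find them by search.

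Let $Y^*$ be a finite semi-free resolution of the linear dual of $Y$. Form $\Lambda$ by adding to $\Lambda_0^\op$ a last object $w$, with $\Lambda(-,w)=Y^*$. For a pretriangulated $\cC$, an object of $\Fun(\Lambda,\cC)$ is a triple
\[X\in\Fun(\Lambda_0^\op,\cC)\simeq\tw(\Lambda_0\otimes\cC)\,,\qquad c\in\cC\,,\qquad X\to Y\boxtimes c\,.\]
Proposition~\ref{prop:lift} therefore lifts $\bigoplus_nX_n\to Y$ to a morphism $\widetilde X\to Y\boxtimes c$ over a machine $\cB$, with $\omega(c)\simeq k$. The element $1\in k$ gives a morphism $o\to c$ which $\omega$ inverts, so we may assume $c=o$.

Pass to the quotient of $\tw(\Lambda_0)$. We get a finite twisted complex $M$ over $\cT\otimes\cT^\op\otimes\cB$ and a morphism $M\to\cT\boxtimes o$. Its image under $\omega$ is computably equivalent to $N\to\cT$.

\emph{Step 2\,: making the machine motivically trivial.} Let $\cB'$ be $\cB\otimes\Phi$, with a new object $o'$ and a free closed morphism $o'\to o\boxtimes Y_\Phi$. Then $\cB'/o'\simeq\cB\otimes\Phi$. Put $\omega'=\Hom(o',-)$.

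By Proposition~\ref{prop:phi} we have $\omega'(-\boxtimes X_\Phi)\simeq\omega$. In particular there is a morphism $o'\to o\boxtimes X_\Phi$ which $\omega'$ inverts. Let $M'\to\cT\boxtimes o'$ be the homotopy pullback of $M\boxtimes X_\Phi\to\cT\boxtimes o\boxtimes X_\Phi$ along it.

As $N$ is free, a search on its generators gives a computable quasi-isomorphism $N\to\omega'(M')$. It commutes with the maps to $\cT$ up to a computable homotopy. These data define a computable dg functor
\[\cT\langle N\rangle\too\cT\langle\omega'(M')\rangle\,.\]
Both bimodules are cofibrant. Filtering by tensor length, we see that this functor is a quasi-equivalence.

\emph{Step 3\,: attaching finitely many cells.} Regard $M'$ as a finite semi-free bimodule, contravariant in $\cT\otimes\cB'$ and covariant in $\cT=\cT\otimes o'$. It maps to the corresponding restriction of the diagonal bimodule of $\cT\otimes\cB'$. For each generator $\nu$ of $M'$, attach to $\cT\otimes\cB'$ a cell $h(\nu)$ whose differential is the image of $\nu$ minus $h(d\nu)$. Here $h$ is extended as a bimodule map. The result $\cT'$ is effective and cellular.

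Every new cell has its target in $\cT\otimes o'$. Cut a word between objects of $\cT\otimes o'$ after each new cell. This identifies the full subcategory on these objects with $\cT\langle\omega'(M')\rangle$.

For the same reason, the new cells have no effect once these objects are killed. Hence
\[\cT'/(\cT\otimes o')\simeq\cT\otimes(\cB'/o')\simeq\cT\otimes\cB\otimes\Phi\,.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $\cA_i\subset\cA$ be generated by $W_1,\dots,W_i$. We construct effective cellular dg categories $\cT_i$ and computable dg functors $\cA_i\to\cT_i$. These functors will be injective on objects and quasi-fully faithful, and will satisfy $\U(\cT_i/\cA_i)=0$. We start with $\cT_0=\cA_0$.

Given $\cT_i$, attach to it the cells $W_{i+1}$, and call the result $\cT_i^+$. Filter the morphism complexes of $\cA_{i+1}$ and $\cT_i^+$ by the number of new cells. Between objects of $\cA$, the graded pieces are sums of tensor products of morphism complexes between objects of $\cA$. So $\cA_{i+1}\to\cT_i^+$ is quasi-fully faithful. The new cells have their endpoints in $\cA$, so $\cT_i^+/\cA_{i+1}\simeq\cT_i/\cA_i$.

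Let $\cT_i^+\to\cT_{i+1}$ be given by Proposition~\ref{prop:exact}. Since $\U$ is symmetric monoidal and $\U(\Phi)=0$, the quotient $\cT_{i+1}/\cT_i^+$ has trivial motive. The exact sequence
\[\cT_i^+/\cA_{i+1}\too\cT_{i+1}/\cA_{i+1}\too\cT_{i+1}/\cT_i^+\]
completes the inductive step.

After $d$ steps we obtain $\U(\cA)\simeq\U(\cT_d)$. Being cellular, $\cT_d$ is derived Morita equivalent to a finite cell dg category $\cT$.\qed

\begin{proof}[Proof of Corollary~\ref{cor:char}]
The implication (i)$\Rightarrow$(ii) is clear, and (iii)$\Rightarrow$(i) is Theorem~\ref{thm:main}.

By \cite{TV}, a dg category of finite type is derived Morita equivalent to a homotopy retract of a finite cell dg algebra $T$. It is thus the homotopy colimit of $T\to T\to\cdots$ along one endomorphism. The mapping cylinder of this endomorphism is obtained from $T\sqcup T$ by attaching finitely many cells.

The mapping telescope is therefore built in finitely many stages. We first attach the cells of all the copies of $T$ in parallel, and then those of all the cylinders. Its presentation is periodic, so it is recursive. This proves (ii)$\Rightarrow$(iii).
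\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fd}]
By the preceding proof, we may assume that $\cA$ is recursive of finite depth. Take $\cT$ as in Theorem~\ref{thm:main}. By Lemma~\ref{lem:cell}, $\tw(\cT)$ is the quotient of $\tw(\Lambda)$ by one object $K$, where $\Lambda$ is directed, say with $n$ objects. These objects form a full exceptional collection, so $\U(\Lambda)\simeq\U(k)^{\oplus n}$.

The dg algebra $C$ of endomorphisms of $K$ is finite dimensional. The exact sequence $C\to\Lambda\to\cT$ gives the triangle. The last claim follows because $k$ has no negative $K$-theory.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Anick} D.~Anick, \emph{On the homology of associative algebras}. Trans. Amer. Math. Soc. \textbf{296} (1986), 641--659.
\bibitem{BM} L.~Bartholdi and R.~Mikhailov, \emph{Every countable group embeds in a group of type $\mathrm{FP}_n$}. Available at arXiv:2609.37562.
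\bibitem{BDM} G.~Baumslag, E.~Dyer and C.~F.~Miller, \emph{On the integral homology of finitely-presented groups}. Bull. Amer. Math. Soc. \textbf{4} (1981), 321--324.
\bibitem{Belyaev} V.~Ya.~Belyaev, \emph{Subrings of finitely presented associative rings}. Algebra i Logika \textbf{17} (1978), 627--638.
\bibitem{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}. Geom. Topol. \textbf{17} (2013), 733--838.
\bibitem{CT} D.-C.~Cisinski and G.~Tabuada, \emph{Non-connective $K$-theory via universal invariants}. Compos. Math. \textbf{147} (2011), 1281--1320.
\bibitem{CT1} \bysame, \emph{Symmetric monoidal structure on non-commutative motives}. J. $K$-Theory \textbf{9} (2012), 201--268.
\bibitem{Drinfeld} V.~Drinfeld, \emph{DG quotients of DG categories}. J. Algebra \textbf{272} (2004), 643--691.
\bibitem{Compact} A.~Efimov, \emph{Categorical smooth compactifications and generalized Hodge-to-de Rham degeneration}. Invent. Math. \textbf{222} (2020), 667--694.
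\bibitem{Wall} \bysame, \emph{Wall finiteness obstruction for DG categories}. Preprint, 2023.
\bibitem{Rigid} \bysame, \emph{Rigidity of the category of localizing motives}. Available at arXiv:2510.17010.
\bibitem{FH} M.~Freedman and M.~Hastings, \emph{Building manifolds from quantum codes}. Geom. Funct. Anal. \textbf{31} (2021), 855--894.
\bibitem{HT} K.~Hess and A.~Tonks, \emph{The loop group and the cobar construction}. Proc. Amer. Math. Soc. \textbf{138} (2010), 1861--1876.
\bibitem{Higman} G.~Higman, \emph{Subgroups of finitely presented groups}. Proc. Roy. Soc. London Ser. A \textbf{262} (1961), 455--475.
\bibitem{Keller} B.~Keller, \emph{On differential graded categories}. ICM (Madrid), Vol.~II, 151--190. Eur. Math. Soc., 2006.
\bibitem{NR} A.~Neeman and A.~Ranicki, \emph{Noncommutative localisation in algebraic $K$-theory I}. Geom. Topol. \textbf{8} (2004), 1385--1425.
\bibitem{OAI} OpenAI, \emph{A universal group of type $F_\infty$}. Preprint, 2026. Available at \url{https://github.com/openai/math}.
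\bibitem{Orlov} D.~Orlov, \emph{Finite-dimensional differential graded algebras and their geometric realizations}. Adv. Math. \textbf{366} (2020), 107096.
\bibitem{PR} R.~Par\'e and L.~Rom\'an, \emph{Monoidal categories with natural numbers object}. Studia Logica \textbf{48} (1989), 361--376.
\bibitem{RSW} M.~Ramzi, V.~Sosnilo and C.~Winges, \emph{Every motive is the motive of a stable $\infty$-category}. Preprint, 2025.
\bibitem{Duke} G.~Tabuada, \emph{Higher $K$-theory via universal invariants}. Duke Math. J. \textbf{145} (2008), 121--206.
\bibitem{Susp} \bysame, \emph{Universal suspension via non-commutative motives}. J. Noncommut. Geom. \textbf{5} (2011).
\bibitem{duVal} \bysame, \emph{$\mathbb A^1$-homotopy invariance of algebraic $K$-theory with coefficients and du Val singularities}. Ann. $K$-Theory \textbf{2} (2017), 1--25.
\bibitem{TV} B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}. Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 387--444.
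\bibitem{Weibel} C.~Weibel, \emph{Mayer--Vietoris sequences and module structures on $NK_*$}. Lecture Notes in Math. \textbf{854}, 466--493. Springer, 1981.
\end{thebibliography}
\end{document}
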